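\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\def\w{\wedge}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\ip{\mathbin{\lrcorner}}

\begin{document}

\title{Deformed $G_2$-instantons on $\R^4\times S^3$ from a Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fowdar's theorem on deformed $G_2$-instantons on $\R^4\times S^3$ with the $G_2$-structure of Brandhuber et al. Writing the connection as a function times the dual of a Killing field removes the singularity of the equation at the zero section. Existence, smoothness and convergence to the flat connection then follow from one application of the implicit function theorem. The same computation recovers Fowdar's examples on the Bryant-Salamon cone. As a by-product we obtain smooth solutions on the complete Bryant-Salamon manifold and on every member of the $\mathbb{B}_7$ family.
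\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\vp$ be a $G_2$-structure on a $7$-manifold $M$, with metric $g_\vp$ and dual $4$-form $\psi=*_\vp\vp$. It is \textit{torsion free} when $\vp$ and $\psi$ are both closed. We shall only deal with unitary connections on the trivial line bundle, which we regard as real $1$-forms $A$ with curvature $F_A=dA$.

\begin{Def}
We say that $A$ is a $G_2$-instanton when $F_A\w\psi=0$, and a deformed $G_2$-instanton when
\begin{equation}\label{dG2}
\tfrac16F_A^3-F_A\w\psi=0.
\end{equation}
\end{Def}

Lee-Leung introduced equation (\ref{dG2}) in \cite{LeeLeung} as the mirror of the condition for a cycle to be calibrated. Its first non-trivial solutions are due to Lotay-Oliveira \cite{LO22} and live on nearly parallel $G_2$ manifolds. The first ones in the torsion free setting are due to Fowdar \cite[Theorems 4.2 and 5.1]{Fowdar}. He found a $1$-parameter family on $\R^4\times S^3$ with the Brandhuber-Gomis-Gubser-Gukov (BGGG) structure \cite{BGGG}, and further examples on the Bryant-Salamon cone \cite{BS}.

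The argument in \cite{Fowdar} for the BGGG case starts from a system of ODEs for the coefficients of an invariant connection and specialises it to one equation, which is singular at the zero section. A multi-valued implicit solution is then verified by differentiation, the relevant branch and its limits are read off from graphs, and smoothness rests on the extension criterion \cite[Lemma 9]{LO18}.

In this article we give a proof which needs none of these steps, see Theorems \ref{main} and \ref{cone}. Let $\xi$ be the $1$-form dual to the Killing field of the circle action, normalised so that $s:=4|\xi|^2$ tends to $1$ at infinity. We shall see that the BGGG family is simply
\begin{equation}\label{intro}
A=3u\,\xi,\qquad\text{where}\qquad su+\arctan\big((1-s)u\big)=\text{constant}.
\end{equation}
Since $\xi$ is already a $G_2$-instanton, a single coefficient of $\psi$ is enough to derive (\ref{intro}). For a constant in $(-\pi/2,\pi/2)$ this relation has exactly one real root $u$, and the root is smooth on the \textit{closed} interval $0\le s\le 1$. So there is no branch to choose, and neither the zero section nor infinity needs a separate analysis. In Section \ref{other}, which is not used for the main theorems, the same substitution gives solutions on the complete Bryant-Salamon manifold. These were anticipated in \cite[Section 5]{Fowdar}, and we do not know of an earlier existence proof.

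The connections in Theorems \ref{main} and \ref{cone} are Fowdar's, and only the proof is new. That $\xi$ is a $G_2$-instanton is well known, cf. \cite[Section 4.1]{Fowdar} and \cite{ST}; we include the argument. Dividing by this abelian solution is a device which Lotay-Oliveira used in \cite{LO18} for undeformed $SU(2)$-instantons on the BGGG manifold.

\section{The invariant $G_2$-structures}\label{structures}
We recall the set up of \cite[Section 2.2]{LO18}. Identify $SU(2)=S^3$ with the unit quaternions and let $T_1,T_2,T_3$ be $i,j,k$. On $S^3\times S^3$ we have the left invariant frame $T_i^\pm=(T_i,\pm T_i)$ and its dual coframe $\eta_i^\pm$. We abbreviate $\eta_2^+\w\eta_3^+$ to $\eta_{23}^{++}$ and so on. With $\eta:=\eta_1^+$, the only Maurer-Cartan relation that we need is
\begin{equation}\label{MC}
d\eta=-2(\eta_{23}^{++}+\eta_{23}^{--}).
\end{equation}
Let $A_i,B_i$ be positive functions of $t>0$ with $A_2=A_3$ and $B_2=B_3$, and put
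\[
\om=4\sum_iA_iB_i\,\eta_{ii}^{-+},\qquad
\Om^+=8B_1B_2B_3\,\eta_{123}^{---}-4\sum_{i,j,k}\varepsilon_{ijk}A_iA_jB_k\,\eta_{ijk}^{++-}.
\]
These are $SU(3)$-structures on $S^3\times S^3$, and they define a $G_2$-structure on $\R^+\times S^3\times S^3$ by
\begin{gather}
\vp=dt\w\om+\Om^+,\qquad \psi=\tfrac12\om^2-dt\w\Om^-,\label{phi}\\
g_\vp=dt^2+\sum_i\big((2A_i\eta_i^+)^2+(2B_i\eta_i^-)^2\big).\nonumber
\end{gather}
The expression for $\Om^-$ will play no role. Right multiplication by $(h,h)\in S^3\times S^3$ applies the same rotation to the triples $(\eta_i^+)$ and $(\eta_i^-)$. Hence the flow of $T_1^+$ preserves $\vp$, and all such right multiplications do so if $A_1=A_2$ and $B_1=B_2$.

The map
\[
(t,g_1,g_2)\mapsto(g_1g_2^{-1},\,tg_1)
\]
identifies $\R^+\times S^3\times S^3$ with the complement of the zero section in $M:=S^3\times\HH\cong\R^4\times S^3$. We say that $\vp$ \textit{closes up} if it extends to a smooth $G_2$-structure on $M$. Right multiplication by $(h,h)$ becomes $(q,v)\mapsto(q,vh)$, so $T_1^+$ is a smooth vector field on the whole of $M$. We set
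\[
X:=\tfrac14T_1^+,\qquad \xi:=X^\flat=A_1^2\,\eta,\qquad s:=4|X|^2=A_1^2,\qquad K:=\frac{4A_2^2B_2^2}{A_1^2}.
\]
Observe that if $\vp$ closes up then $\xi$ and $s$ are smooth on $M$, because $X$ and $g_\vp$ are.

The BGGG structure \cite{BGGG} is torsion free and closes up. In terms of a coordinate $r\ge 9/4$ with $dr=A_1dt$, it is given by\footnote{We take these formulae from \cite[Section 2.2.2]{LO18}; those for $B_2$ and $t(r)$ are misprinted in the arXiv version of \cite{Fowdar}.}
\[
A_1^2=\frac{16r^2-81}{16r^2-9},\quad
A_2^2=\frac{(r-\frac94)(r+\frac34)}{3},\quad
B_1=\frac{2r}{3},\quad
B_2^2=\frac{(r+\frac94)(r-\frac34)}{3}.
\]
Since $1-s=72/(16r^2-9)$ and $A_2^2B_2^2=s\,(16r^2-9)^2/48^2$, we have
\begin{equation}\label{BGGGdata}
0\le s<1,\qquad K=\frac{9}{(1-s)^2},\qquad 16r^2-81=\frac{72s}{1-s}.
\end{equation}

The Bryant-Salamon cone \cite{BS} is the torsion free structure with $r=t$, $A_i=r/3$ and $B_i=r/\sqrt3$. In this case
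\begin{equation}\label{conedata}
s=r^2/9,\qquad K=12s.
\end{equation}

\section{The instanton ODE}
We look for solutions among the multiples of $\xi$.

\begin{Prop}\label{ode}
Suppose that the $G_2$-structure (\ref{phi}) is torsion free. Then $A=w(t)\,\xi$ solves (\ref{dG2}) on $\{t>0\}$ if and only if
\begin{equation}\label{key}
w^2\,d(sw)+K\,dw=0.
\end{equation}
\end{Prop}
\begin{proof}
The identity $(Y\ip\vp)\w\vp=2Y^\flat\w\psi$ holds for $Y=\partial_t$, as both sides equal $dt\w\om^2$. It therefore holds for all $Y$, since $G_2$ is transitive on unit vectors. Now $\vp$, $\psi$ and $X\ip\vp$ are closed, the last one because $\mathcal{L}_X\vp=0$. Taking $Y=X$ and differentiating gives $d\xi\w\psi=0$.

Let $\nu=\eta_{23}^{++}\w\eta_{23}^{--}=-\eta_{22}^{-+}\w\eta_{33}^{-+}$. The only term of $\psi$ which survives wedging with $dt\w\eta$ is $-16A_2^2B_2^2\,\nu=-4sK\nu$. Thus
\[
F_A\w\psi=dw\w\xi\w\psi=-4s^2K\,dw\w\eta\w\nu.
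\]
On the other hand $F_A=d(sw)\w\eta+sw\,d\eta$, and (\ref{MC}) gives $(d\eta)^2=8\nu$ and $(d\eta)^3=0$. Thus
\[
\tfrac16F_A^3=4s^2w^2\,d(sw)\w\eta\w\nu.
\]
Subtracting the two expressions gives the result.
\end{proof}

\section{Deformed $G_2$-instantons on the BGGG manifold}

\subsection{The solutions}
Write $w=3u$ and $p=(1-s)u$, so that $u=su+p$. By (\ref{BGGGdata}), equation (\ref{key}) reads $p^2\,d(su)+du=0$, and
\[
p^2\,d(su)+du=(1+p^2)\,d(su)+dp=(1+p^2)\,d(su+\arctan p).
\]
So $3u\,\xi$ solves (\ref{dG2}) away from the zero section precisely when
\begin{equation}\label{integral}
H(s,u):=su+\arctan\big((1-s)u\big)=\theta
\end{equation}
for some constant $\theta$. For every $s\in[0,1]$ we have
\[
\partial_uH=s+\frac{1-s}{1+p^2}>0,
\]
and the image of $H(s,\cdot)$ is $\R$ if $s>0$ and $(-\pi/2,\pi/2)$ if $s=0$. Hence for $|\theta|<\pi/2$ equation (\ref{integral}) has a unique root $u(s,\theta)$, which has the sign of $\theta$. By the implicit function theorem,
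\begin{equation}\label{smooth}
u\in C^\infty\big([0,1]\times(-\pi/2,\pi/2)\big),\qquad u(s,0)=0.
\end{equation}
For $c\in(0,\pi/2)$ we now define
\[
A^c:=3u(s,\theta)\,\xi,\qquad \theta=\pi/2-c.
\]
This $1$-form is smooth on $M$ since $s$ and $\xi$ are. It satisfies (\ref{dG2}) off the zero section, and hence everywhere by continuity.

To compare with \cite{Fowdar}, write $A^c=f\eta_1^+$ with $f=3su\ge0$. Then (\ref{integral}) says that $f/3+c=\pi/2-\arctan p$, where $p>0$. So $f/3+c<\pi/2$ and $\tan(f/3+c)=1/p$, and by (\ref{BGGGdata})
\[
24f\tan(f/3+c)=\frac{72s}{1-s}=16r^2-81.
\]
The left hand side is strictly increasing in $f\in[0,3\pi/2-3c)$, so this relation determines $f$. Clearly $f=0$ at $s=0$, and $f\to3u(1,\theta)=3\theta$ as $s\to1$. By (\ref{MC}) the curvature determines $f$, so the $A^c$ are non-flat and pairwise gauge inequivalent.

\subsection{The flat limit}
From (\ref{smooth}) and the compactness of $[0,1]$, the function $u(\cdot,\theta)$ and each of its $s$-derivatives is uniformly $O(\theta)$ as $\theta\to0$. Hence $A^c\to0$ smoothly on compact subsets of $M$. Furthermore,
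\[
|A^c|=O(\theta)\,|\xi|,\qquad |F_{A^c}|=O(\theta)\big(|ds|\,|\xi|+|d\xi|\big),
\]
and $\xi$, $ds$ and $d\xi$ are bounded on $M$. Indeed $|\xi|\le1/2$ and $|ds|\le2|\dot A_1|$, while the orthonormal components of $d\xi$ are $\dot A_1=\frac12\frac{ds}{dr}$, $-s/(2A_2^2)$ and $-s/(2B_2^2)$, all of which tend to $0$ as $r\to\infty$. We have thus proved:

\begin{Th}[Fowdar]\label{main}
Endow $\R^4\times S^3$ with the BGGG $G_2$-structure. For each $c\in(0,\pi/2)$ let $f(r)$ be the unique solution in $[0,3\pi/2-3c)$ of
\[
24f\tan(f/3+c)=16r^2-81,\qquad r\ge9/4.
\]
Then $A^c=f(r)\eta_1^+$ is a smooth non-flat deformed $G_2$-instanton on $\R^4\times S^3$, with $f(9/4)=0$ and $f\to3\pi/2-3c$ at infinity. As $c\to\pi/2$ the connections $A^c$ converge to the flat connection $0$, smoothly on compact sets and with
\[
\sup\big(|A^c|+|F_{A^c}|\big)=O(\pi/2-c).
\]
\end{Th}

\begin{Rem}
Since $\partial_uH(s,0)=1$ we have $\partial_\theta u(s,0)=1$. So $\theta^{-1}A^c$ converges smoothly on compact sets to the $G_2$-instanton $3\xi$, which recovers \cite[Corollary 4.5]{Fowdar}.
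\end{Rem}

\section{Deformed $G_2$-instantons on the Bryant-Salamon cone}
Consider $A=f(r)(a_1\eta_1^++a_2\eta_2^++a_3\eta_3^+)$, where $f>0$ and $a\in\R^3$ is a non-zero constant vector. On the cone the right multiplications of Section \ref{structures} preserve $\vp$ and realise every rotation of $(\eta_i^+)$. So we may assume that $A=|a|f\eta=w\xi$, with $sw=|a|f$. By (\ref{conedata}),
\[
w^2\,d(sw)+K\,dw=sw^3\,d\Big(\log(sw)-\frac{6}{w^2}\Big).
\]
By Proposition \ref{ode}, $A$ is a deformed $G_2$-instanton if and only if, for some constant $c>0$,
\[
\log(cf)=\frac{6}{w^2}=\frac{2r^4}{27|a|^2f^2}.
\]
In terms of $y=2\log(cf)$ this reads $ye^y=4c^2r^4/(27|a|^2)$. Denoting by $W$ the Lambert function, i.e. the smooth inverse of $y\mapsto ye^y$ on $(0,\infty)$, we obtain:

\begin{Th}[Fowdar]\label{cone}
For every $c>0$ and $a\in\R^3\setminus\{0\}$, the connection
\[
A=\frac1c\exp\Big(\frac12W\Big(\frac{4c^2r^4}{27|a|^2}\Big)\Big)\,(a_1\eta_1^++a_2\eta_2^++a_3\eta_3^+)
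\]
is a deformed $G_2$-instanton on the Bryant-Salamon cone.
\end{Th}

\section{A remark on the other $G_2$ metrics}\label{other}
The BGGG structure belongs to a $1$-parameter family of complete torsion free structures of the form (\ref{phi}) which close up. This is the $\mathbb{B}_7$ family, and the complete Bryant-Salamon structure occurs as its asymptotically conical limit, cf. \cite{Bogo, FHN, ST}. We have no closed formula for the solutions of (\ref{key}) in this generality, but their existence is easy to establish.

\begin{Prop}\label{general}
Let $\vp$ be a torsion free $G_2$-structure of the form (\ref{phi}) which closes up. For each $w_0\in\R$ there is a unique smooth deformed $G_2$-instanton $w(t)\,\xi$ on $\R^4\times S^3$ with $w(0)=w_0$. Every smooth deformed $G_2$-instanton of the form $f(t)\eta_1^+$ arises in this way.
\end{Prop}
\begin{proof}
At the point $(1,t)\in S^3\times\HH$ with $t>0$ we have $T_i^+=(0,tT_i)$ and $T_i^-=(2T_i,tT_i)$, so that
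\[
4A_i^2/t^2=|(0,T_i)|^2,\qquad 4B_i^2=|(2T_i,tT_i)|^2.
\]
The right hand sides are smooth and positive for all $t\in\R$. They are even in $t$, because $(q,v)\mapsto(q,-v)$ lies in the flow of $T_1^+$ and so is an isometry. Thus $s/t^2$ and $K$ extend to smooth positive even functions on $\R$, and (\ref{key}) becomes the regular ODE
\begin{equation}\label{regular}
\dot w=-\frac{\dot s\,w^3}{K+sw^2}.
\end{equation}
Its solution with $w(0)=w_0$ is even, by uniqueness. It exists for all $t$, since $|\dot w|\le|\dot s/s|\,|w|$ for $t\ne0$. By Whitney's theorem \cite{Whitney} a smooth even function of $t$ is a smooth function of $t^2=|v|^2$, so $w\xi$ is smooth on $M$.

Conversely, suppose that $A=f(t)\eta_1^+$ is a smooth solution on $M$. Along the line $\{1\}\times\R$ the function $f=A(T_1^+)$ is smooth and even, and it vanishes at $t=0$. Hence $w=f/s$ is smooth on $\R$ and solves (\ref{regular}).
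\end{proof}

In the BGGG case $3u(0,\theta)=3\tan\theta$ takes every real value. So Proposition \ref{general} also shows that $0$ and $\pm A^c$ are the only smooth solutions of the form $f(r)\eta_1^+$.

\end{document}
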